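\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\title{A short proof of the Elekes-R\'onyai Theorem\\ in two and three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
Schwartz, Solymosi and de Zeeuw showed that a real polynomial $f(x,y,z)$ whose
graph is dense in a large cartesian product equals $g(k(x)+l(y)+m(z))$ or
$g(k(x)l(y)m(z))$, even if two factors of the product are much smaller than the
other two. We give a short proof of this theorem, and of the two-variable theorem
of Elekes and R\'onyai. It consists of a pigeonhole argument and a comparison of
degrees, and it quotes only B\'ezout's inequality and the Schwartz-Zippel Lemma.
It needs no incidence theorem, no analysis of curves with common components, and
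no complex analysis. For $f$ depending on $x$, it applies to
$n\times K\sqrt n\times K\sqrt n\times n$ products, which is optimal up to the
constant $K$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

The graph of $x+y$ meets the cube of an $n$-term progression $\{1,\dots,n\}$ in
about $n^2/2$ points, and the graph of $xy$ does the same for $\{2,4,\dots,2^n\}$.
Substituting polynomials in one variable gives further examples. Call
$f\in\R[x_1,\dots,x_r]$ \emph{special} if
\[
f=g\bigl(k_1(x_1)+\dots+k_r(x_r)\bigr)\qquad\text{or}\qquad
f=g\bigl(k_1(x_1)\cdots k_r(x_r)\bigr)
\]
for some $g,k_1,\dots,k_r\in\R[t]$. Constants are allowed, so adding or removing
an unused variable does not affect whether $f$ is special. Elekes and R\'onyai
\cite{ER} found that in two variables there are no other examples.

\begin{theorem}[Elekes-R\'onyai Theorem]\label{thm:ER}
Let $c>0$, let $f\in\R[x,y]$ have degree $d$, and let $A,B,C\subset\R$ have size
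$n>n_0(c,d)$. If at least $cn^2$ points of $A\times B\times C$ satisfy $z=f(x,y)$,
then $f$ is special.
\end{theorem}

Schwartz, Solymosi and de Zeeuw \cite{SSZ} extended this to three variables and to
factors of unequal sizes. Their proof uses the theorems of Szemer\'edi-Trotter,
Pach-Sharir and Beck, several lemmas on polynomial decomposition and, in the most
asymmetric case, a theorem of Amirkhanyan, Bush, Croot and Pryby \cite{ABCP}.

A more direct route, with explicit bounds, was later found by Raz, Sharir and
Solymosi \cite{RSS} in two variables and by Raz, Sharir and de Zeeuw \cite{RSZ} in
three. It is the simplest one that we know of, and in three variables it has two
substantial steps. The first is to control the components shared by many curves of
a family, so that an incidence bound applies. When this fails, $f$ satisfies a
differential equation. The second is to get from that equation to the polynomials
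$g$ and $k_i$. In \cite{RSZ} this step relies on the theorem of \cite{SSZ} itself.
Raz and Shem-Tov \cite{RST} gave an independent argument, by extending the
complex-analytic proof of Tao \cite[Theorem 41]{Tao}. See \cite{dZ} for a survey,
and \cite{SZ} for better bounds in two variables.

\subsection{Results}

In this paper the first of these steps is removed, and the second is replaced by a
short algebraic argument. We obtain the following two bounds. They are known from
\cite{RSS} and \cite{RSZ,RST}, and our contribution is the proof. All constants in
$O(\cdot)$ depend only on the degree $d$.

\begin{theorem}\label{thm:two}
Let $f\in\R[x,y]$ be a polynomial of degree $d$ that is not special, and let
$A,B,C\subset\R$ have size at most $n$. The number of points of $A\times B\times C$
on the graph $z=f(x,y)$ is
\[
O\Bigl(|A|^{1/2}\bigl((|B||C|)^{2/3}+n\bigr)\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:three}
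Let $f\in\R[x,y,z]$ be a polynomial of degree $d$ that depends on all three
variables and is not special, and let $A,B,C,D\subset\R$ have size at most $n$. The
number of points of $A\times B\times C\times D$ on the graph $w=f(x,y,z)$ is
\[
O\bigl((|A||B||C||D|)^{2/3}+n^2\bigr).
\]
\end{theorem}

From these we deduce the main theorem of \cite{SSZ}, in a form that includes its
asymmetric versions.

\begin{theorem}\label{thm:main}
Given $c>0$ and a positive integer $d$, there are $K=K(c,d)$ and $n_0=n_0(c,d)$ for
which the following is true. Let $f\in\R[x,y,z]$ have degree $d$, let
$A,B,C,D\subset\R$ with $|A|=|D|=n>n_0$ and $|B|=|C|=m$, and suppose that the graph
$w=f(x,y,z)$ contains at least $cnm^2$ points of $A\times B\times C\times D$. If
\begin{enumerate}
\item[(a)] $m\ge Kn^{4/5}$, or
\item[(b)] $m\ge Kn^{1/2}$ and $f$ depends on $x$,
\end{enumerate}
then $f$ is special.
\end{theorem}

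Fix $\varepsilon>0$ and let $n$ be large. Part (a) with $m=n$ and with
$m=n^{5/6+\varepsilon}$ gives Theorems 1.4 and 1.5 of \cite{SSZ}, in the numbering
of the arXiv version. Part (b) with $m=n^{1/2+\varepsilon}$ gives Theorem 1.6 there.
That theorem tacitly assumes that $f$ depends on $x$, and we show in
Section~\ref{subsec:dep} that it is false without this assumption. Part (b) applied
to polynomials not involving $z$ gives Theorem~\ref{thm:ER} and the two-variable
Theorems 1.2 and 1.3 of \cite{SSZ}, since a polynomial in $y$ alone is trivially
special. Our proof uses the order of $\R$, so unlike \cite{RSZ} it does not cover
sets of complex numbers.

Section~\ref{sec:prelim} proves the two lemmas on which everything rests.
Sections~\ref{sec:two} and~\ref{sec:three} derive the theorems from them, and
Section~\ref{sec:apps} treats Purdy's problem and the sharpness of
Theorem~\ref{thm:main}.

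\subsection{Outline of proofs}\label{subsec:outline}

We count the incidences between a planar cartesian product and a two-parameter
family of parametrized curves. Cut the plane into rectangular cells. A curve visits
few cells, so a typical incidence has several neighbors on the same curve and in
the same cell. We would like a pair of such points to determine the curve, up to a
bounded number of choices.

This can fail for some pairs, and we make no attempt to describe them. The
condition that a curve passes through two given points is a system of four equations
in four unknowns, and we \emph{choose the neighbor so that the Jacobian of this
system is nonzero}. That rules out only a bounded number of neighbors. B\'ezout's
inequality bounds the nonsingular solutions of any system, so shared components play
no role. This is the Counting Lemma.

The argument breaks down only if the Jacobian vanishes identically, and this leads to
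an equation such as $p(x)f_x=q(y)f_y$. The polynomial solutions of such an equation
form a ring, on which $p(x)\,\partial/\partial x$ acts without raising the degree in
$x$. If it lowers the degree we get the additive form, and otherwise we get the
multiplicative form. This is the Separation Lemma.

Many ingredients come from earlier work. The division into cells is the one used for
incidences on cartesian products by Solymosi and de Zeeuw \cite{SdZ}; see the sketch
in \cite[Section 1.4]{dZ}. Solymosi and Zahl \cite{SZ} also pick a nearby point
outside a bounded forbidden set, which they obtain from the analysis of shared
components. The curves in Section~\ref{sec:two} go back to \cite{ER}. Their Jacobian,
and the equation it leads to, are in \cite{Tao}, and the three-variable counterparts
are in \cite{RSZ,RST}. The statement of the Separation Lemma is due to Tao \cite{Tao}
for two variables and to Raz and Shem-Tov \cite{RST} in general. In our proof of it,
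the additive case is the standard slice argument for locally nilpotent derivations
\cite{Fr}, and the multiplicative case borrows a greatest common divisor trick from
\cite{SSZ}. What we believe to be new is the use of the Jacobian at each counted pair
in place of the analysis of components, and the proof of the Separation Lemma by
means of a derivation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zeros of polynomials}

We quote two classical facts. For the first see \cite[Section 11.5]{BCR}, and for the
second \cite{Sch}.

\begin{lemma}[B\'ezout's inequality]\label{lem:bezout}
Let $F:\R^k\to\R^k$ be a map whose coordinates are polynomials of degree at most $d$.
Every point of $\R^k$ has at most $d^k$ preimages at which the Jacobian determinant
of $F$ is nonzero.
\end{lemma}

\begin{lemma}[Schwartz-Zippel Lemma]\label{lem:sz}
A nonzero polynomial of degree at most $e$ in three variables has at most $en^2$
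zeros in a product of three sets of size at most $n$.
\end{lemma}

\subsection{Discrete geometry}

For a polynomial map $\Phi:\R^3\to\R^2$, let $J_\Phi(x,x',y,z)$ be the Jacobian
determinant of the map
\begin{equation}\label{eq:double}
\R^4\to\R^4,\qquad (x,x',y,z)\mapsto\bigl(\Phi(x,y,z),\,\Phi(x',y,z)\bigr).
\end{equation}

\begin{lemma}[Counting Lemma]\label{lem:count}
Suppose that the coordinates of $\Phi$ have degree at most $d$ and that
$J_\Phi\not\equiv0$. If $X,Y,Z,U,V\subset\R$ have size at most $n$, then the number
$N$ of triples $(x,y,z)\in X\times Y\times Z$ with $\Phi(x,y,z)\in U\times V$
satisfies
\[
N=O\bigl((|Y||Z||U||V|)^{2/3}+n^2\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that the sets are nonempty. Let $t$ be a positive integer. Choose $t-1$
vertical and $t-1$ horizontal lines that miss $U\times V$ and cut the plane into open
\emph{cells}, each containing at most $(|U|/t+1)(|V|/t+1)$ points of $U\times V$.

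For fixed $(y,z)$, the curve $x\mapsto\Phi(x,y,z)$ visits at most $2dt$ cells. Indeed,
unless it lies inside one of the lines, it meets each line for at most $d$ values of
$x$, and between such values it stays in one cell. Put two of the $N$ triples in the
same \emph{class} if they have the same $(y,z)$ and their images lie in the same cell.
There are at most $2dt|Y||Z|$ classes.

Note that $\deg J_\Phi\le4d$. We count three kinds of triples $(x,y,z)$.
\begin{enumerate}
\item \emph{$J_\Phi(x,x',y,z)$ is the zero polynomial in $x'$.} Expand $J_\Phi$ in
powers of $x'$ and fix a nonzero coefficient. All these triples are zeros of that
coefficient, so by Lemma~\ref{lem:sz} there are at most $4dn^2$ of them.

\item \emph{The class of the triple has at most $4d$ members.} There are at most
$8d^2t|Y||Z|$ such triples.

\item \emph{All other triples.} Here $J_\Phi(x,\cdot\,,y,z)$ has at most $4d$ roots, so
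the class contains a triple $(x',y,z)$ with $J_\Phi(x,x',y,z)\ne0$. The map
\eqref{eq:double} sends $(x,x',y,z)$ to an ordered pair of points of $U\times V$ in a
common cell. The number of such pairs is at most
\[
|U||V|\Bigl(\frac{|U|}{t}+1\Bigr)\Bigl(\frac{|V|}{t}+1\Bigr)
\le\Bigl(\frac{|U||V|}{t}+n\Bigr)^2,
\]
and by Lemma~\ref{lem:bezout} each pair arises from at most $d^4$ triples.
\end{enumerate}
Altogether $N=O\bigl(n^2+t|Y||Z|+|U|^2|V|^2/t^2\bigr)$. Now take
\[
t=\bigl\lceil(|U||V|)^{2/3}(|Y||Z|)^{-1/3}\bigr\rceil.\qedhere
\]
\end{proof}

\subsection{Algebra}

\begin{lemma}[Separation Lemma]\label{lem:sep}
Let $r\ge2$ and $f\in\R[x_1,\dots,x_r]$. If
\[
p_1(x_1)\frac{\partial f}{\partial x_1}=\dots=p_r(x_r)\frac{\partial f}{\partial x_r}
\]
for some nonzero real rational functions $p_1,\dots,p_r$, then $f$ is special.
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant. The operators
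$\delta_i=p_i(x_i)\,\partial/\partial x_i$ are commuting derivations of
$\R(x_1,\dots,x_r)$. Let $R$ be the $\R$-algebra of all polynomials $v$ with
$\delta_1v=\dots=\delta_rv$, and write $\delta v$ for this common value. Then $f\in R$.
If $\delta v=0$ then all partial derivatives of $v$ vanish, so $v$ is constant. In
particular, every nonconstant $v\in R$ involves $x_1$.

The operator $\delta$ maps $R$ to itself. Indeed, the reduced denominator of $\delta v$
divides both that of $p_1(x_1)$ and that of $p_2(x_2)$, so $\delta v$ is a polynomial.
Moreover $\delta_i\delta v=\delta_i\delta_1v=\delta_1\delta_iv=\delta_1\delta v$ for
all $i$.

In the rest of the proof, degrees and leading terms are taken with respect to $x_1$.
After multiplying all the $p_i$ by one constant, we have $p_1(x_1)/x_1^e\to1$ as
$x_1\to\infty$, for some integer $e$. If $v\in R$ has leading term $ax_1^j$ with
$j\ge1$, then $\delta v=\delta_1v$ has leading term $jax_1^{j+e-1}$. But
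$\delta v=\delta_2v$ has degree at most $j$. Hence $e\le1$.

\medskip\noindent
\emph{The additive case: $e\le0$.} Now $\delta$ lowers the degree of every nonconstant
element of $R$, so the sequence $f,\delta f,\delta^2f,\dots$ reaches a nonzero constant.
Rescaling the preceding term gives $u\in R$ with $\delta u=1$. Since
$\partial u/\partial x_i=1/p_i(x_i)$, the mixed derivatives of $u$ vanish, and
$u=k_1(x_1)+\dots+k_r(x_r)$.

Every $v\in R$ is a polynomial in $u$, by induction on the degree. Indeed, if $v$ is not
constant, then by induction $\delta v=g'(u)$ for some $g\in\R[t]$, so
$\delta(v-g(u))=0$ and $v-g(u)$ is constant. In particular, $f$ is special.

\medskip\noindent
\emph{The multiplicative case: $e=1$.} For $j\ge1$, the operator $\delta-j$ sends
elements of $R$ of degree at most $j$ to elements of degree at most $j-1$. So if $f$
has degree $\ell$, then
\[
\delta(\delta-1)\cdots(\delta-\ell)f=0.
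\]
As $0,1,\dots,\ell$ are distinct, $f$ is a sum of eigenvectors:
$f=v_0+\dots+v_\ell$ with $v_j\in R$ and $\delta v_j=jv_j$. Here $v_0$ is constant, so
the set $I=\{j\ge1:v_j\ne0\}$ is nonempty. Write its greatest common divisor as
$q=\sum_{j\in I}\mu_jj$ with $\mu_j\in\mathbb{Z}$, and let $u$ be the rational function
$\prod_{j\in I}v_j^{\mu_j}$. Then $\delta_iu=qu$ for all $i$.

For $j\in I$, the quotient $v_j/u^{j/q}$ is killed by every $\delta_i$, so it is a
nonzero constant. Hence $f=g(u)$ for some $g\in\R[t]$. It also follows that a positive
power of $u$ is a polynomial, so $u$ is a polynomial by unique factorization. Finally,
$\partial\log|u|/\partial x_i=q/p_i(x_i)$, so near a point $a$ with $u(a)\ne0$ the
function $\log|u|$ is a sum of functions of one variable. Therefore
\[
u(x_1,\dots,x_r)=u(a)^{1-r}\prod_{i=1}^r u(a_1,\dots,a_{i-1},x_i,a_{i+1},\dots,a_r)
\]
near $a$, and hence identically. Again $f$ is special.
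\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Since $f$ is not special, it depends on both variables, and $h=f_x/f_y$ is a nonzero
rational function. Here $f_x$ and $f_y$ are the derivatives in the first and second
argument. Let
\[
\Phi(x,y,z)=\bigl(f(x,y),\,f(x,z)\bigr).
\]
Dividing each row of the Jacobian matrix by its entry involving $f_y$, we see that
$J_\Phi$ is a nonzero polynomial times
\[
\det\begin{pmatrix}
h(x,y)&0&1&0\\
h(x,z)&0&0&1\\
0&h(x',y)&1&0\\
0&h(x',z)&0&1
\end{pmatrix}
=h(x,z)h(x',y)-h(x,y)h(x',z).
\]
Suppose that $J_\Phi\equiv0$. Substitute for $(x',z)$ a point $(a,b)$ at which
$f_xf_y\ne0$. This gives $h(x,y)=h(x,b)h(a,y)/h(a,b)$, which is an equation of the form
$p(x)f_x=q(y)f_y$ with $p,q$ nonzero. By the Separation Lemma $f$ is special, a
contradiction.

So the Counting Lemma applies, and we take $X=A$, $Y=Z=B$ and $U=V=C$. For $a\in A$ let
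$M_a$ be the number of $b\in B$ with $f(a,b)\in C$. The lemma counts $N=\sum_aM_a^2$
triples, so by the Cauchy-Schwarz inequality
\[
\Bigl(\sum_{a\in A}M_a\Bigr)^2\le|A|\,N=O\Bigl(|A|\bigl((|B||C|)^{4/3}+n^2\bigr)\Bigr).
\]
Taking square roots proves the theorem. \qed

\section{Proof of Theorems~\ref{thm:three} and~\ref{thm:main}}\label{sec:three}

\subsection{Proof of Theorem~\ref{thm:three}}

Let $\Phi(x,y,z)=\bigl(x,f(x,y,z)\bigr)$, so that
\[
\pm J_\Phi=f_y(x,y,z)f_z(x',y,z)-f_z(x,y,z)f_y(x',y,z).
\]
If $f_y/f_z$ depends on $x$, then $J_\Phi\not\equiv0$, and the Counting Lemma with
$X=U=A$, $Y=B$, $Z=C$ and $V=D$ gives exactly the required bound. That bound is symmetric
in $A,B,C$, so we are also done if $f_z/f_x$ depends on $y$, or if $f_y/f_x$ depends on
$z$.

Suppose that none of these happens. In the identity
\[
\frac{f_y}{f_x}=\frac{f_z}{f_x}\cdot\frac{f_y}{f_z},
\]
substitute for $z$ a constant at which none of $f_x,f_y,f_z$ vanishes identically. The
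left side is unchanged, while the factors on the right become nonzero rational functions
$p(x)$ and $1/q(y)$. Thus $p(x)f_x=q(y)f_y$. The function $p(x)f_x/f_z=q(y)f_y/f_z$ is
independent of $y$ by the first expression and of $x$ by the second, so it equals some
$s(z)$. Hence
\[
p(x)f_x=q(y)f_y=s(z)f_z,
\]
and the Separation Lemma contradicts the assumption that $f$ is not special. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $K\ge1$ be large and put $n_0=K^5$. We may assume that $m\le n$. Otherwise, replace
$B$ and $C$ by random subsets of size $n$. On average at least $cn^3$ points remain, and
(a) holds with $m=n$.

Suppose that $f$ is not special, so that it depends on at least two variables. Under
either hypothesis we have $m\ge Kn^{1/2}$, and hence $n\le(mn)^{2/3}$. There are three
cases.
\begin{enumerate}
\item If $f$ depends on all three variables, then Theorem~\ref{thm:three} gives
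$cnm^2=O\bigl((mn)^{4/3}\bigr)$. So $c=O(n^{1/3}m^{-2/3})=O(K^{-2/3})$.

\item If $f$ depends on $x$ and just one other variable, say $y$, then
Theorem~\ref{thm:two} for $A\times B\times D$ gives
$cnm=O\bigl(n^{1/2}(mn)^{2/3}\bigr)$. So $c=O(n^{1/6}m^{-1/3})=O(K^{-1/3})$.

\item If $f$ depends only on $y$ and $z$, then (a) holds, and Theorem~\ref{thm:two} for
$B\times C\times D$ gives $cm^2=O\bigl(m^{1/2}(mn)^{2/3}\bigr)$. So
$c=O(n^{2/3}m^{-5/6})=O(K^{-5/6})$.
\end{enumerate}
Each of these is a contradiction once $K$ is large in terms of $c$ and $d$. \qed

\section{Applications and Limitations}\label{sec:apps}

We will use the converse of the Separation Lemma, which is just the chain rule: if a
special polynomial depends on $x$ and $y$, then $f_y/f_x$ is a function of $x$ alone
times a function of $y$ alone.

\subsection{Distances between two lines}

The asymmetric form of Purdy's conjecture in \cite{SSZ} follows at once. The version
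below is known from the work of Sharir, Sheffer and Solymosi \cite{SSS}.

\begin{corollary}
Let $c\ge1$ and $m\le n$. Take $n$ points on one line and $m$ points on another, the
lines being neither parallel nor orthogonal. If there are at most $cn$ distinct distances
from the first set to the second, then $m=O(c^2n^{1/2})$.
\end{corollary}

\begin{proof}
In coordinates along the lines, measured from their intersection, the squared distance is
$f=x^2-2\lambda xy+y^2$ with $0<|\lambda|<1$. The ratio
$f_y/f_x=(y-\lambda x)/(x-\lambda y)$ is not a function of $x$ times a function of $y$, so
$f$ is not special. Theorem~\ref{thm:two} gives
$nm=O\bigl(n^{1/2}((cmn)^{2/3}+cn)\bigr)$, and the claim follows.
\end{proof}

\subsection{The size of the small factors}

The following example is from \cite{SSZ}. Take $f=x+(y-z)^2$, which is not special because
$f_y/f_x$ depends on $z$. Let $A=D=\{1,\dots,n\}$ and $B=C=\{1,\dots,m\}$, where
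$m\le\sqrt n/2$. Then $f(x,y,z)\in D$ whenever $x\le3n/4$, so the graph contains at least
$nm^2/2$ points of the product. Thus $n^{1/2}$ in Theorem~\ref{thm:main}(b) cannot be
replaced by any function of smaller order.

\subsection{The dependence on $x$}\label{subsec:dep}

Pohoata \cite[Theorem 1.1]{Poh} recently proved that there are a constant $0<\eta<1$ and
arbitrarily large finite sets $B\subset\R$ such that the non-special polynomial
$y+z+(y-z)^2$ takes at most $|B|^{2-\eta}$ values on $B\times B$. Regard this polynomial
as $f(x,y,z)$, and put $C=B$, $m=|B|$ and $n=\lceil m^{2-\eta}\rceil$. Let $A$ be any set
of size $n$, and let $D$ be a set of size $n$ containing all these values.

The graph of $f$ then contains $nm^2$ points of $A\times B\times C\times D$, and up to
rounding $m=n^{1/2+\varepsilon}$ with $\varepsilon=\frac{1}{2-\eta}-\frac12>0$. So the
assumption that $f$ depends on $x$ cannot be dropped from Theorem~\ref{thm:main}(b), or
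from Theorem 1.6 of \cite{SSZ}.

\begin{thebibliography}{99}

\bibitem{ABCP} G.~Amirkhanyan, A.~Bush, E.~Croot and C.~Pryby,
Sets of rich lines in general position,
\emph{J. London Math. Soc.} 96 (2017).

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{ER} G.~Elekes and L.~R\'onyai,
A combinatorial problem on polynomials and rational functions,
\emph{J. Combin. Theory Ser. A} 89 (2000), 1--20.

\bibitem{Fr} G.~Freudenburg,
\emph{Algebraic Theory of Locally Nilpotent Derivations}, Springer, 2006.

\bibitem{Poh} C.~Pohoata,
Split primes and the Elekes-R\'onyai problem, arXiv:2606.13619 (2026).

\bibitem{RSS} O.~E.~Raz, M.~Sharir and J.~Solymosi,
Polynomials vanishing on grids: the Elekes-R\'onyai problem revisited,
\emph{Amer. J. Math.} 138 (2016), 1029--1065.

\bibitem{RSZ} O.~E.~Raz, M.~Sharir and F.~de Zeeuw,
The Elekes-Szab\'o Theorem in four dimensions,
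\emph{Israel J. Math.} 227 (2018); arXiv:1607.03600.

\bibitem{RST} O.~E.~Raz and Z.~Shem-Tov,
Expanding polynomials: a generalization of the Elekes-R\'onyai theorem to $d$ variables,
\emph{Combinatorica} 40 (2020), 721--748.

\bibitem{Sch} J.~T.~Schwartz,
Fast probabilistic algorithms for verification of polynomial identities,
\emph{J. ACM} 27 (1980), 701--717.

\bibitem{SSZ} R.~Schwartz, J.~Solymosi and F.~de Zeeuw,
Extensions of a result of Elekes and R\'onyai,
\emph{J. Combin. Theory Ser. A} 120 (2013); arXiv:1206.2717.

\bibitem{SSS} M.~Sharir, A.~Sheffer and J.~Solymosi,
Distinct distances on two lines,
\emph{J. Combin. Theory Ser. A} 120 (2013), 1732--1736.

\bibitem{SZ} J.~Solymosi and J.~Zahl,
Improved Elekes-Szab\'o type estimates using proximity,
\emph{J. Combin. Theory Ser. A} 201 (2024); arXiv:2211.13294.

\bibitem{SdZ} J.~Solymosi and F.~de Zeeuw,
Incidence bounds for complex algebraic curves on Cartesian products,
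in \emph{New Trends in Intuitive Geometry}, Springer, 2018.

\bibitem{Tao} T.~Tao,
Expanding polynomials over finite fields of large characteristic, and a regularity lemma
for definable sets,
\emph{Contrib. Discrete Math.} 10 (2015); arXiv:1211.2894.

\bibitem{dZ} F.~de Zeeuw,
A survey of Elekes-R\'onyai-type problems,
in \emph{New Trends in Intuitive Geometry}, Springer, 2018; arXiv:1601.06404.

\end{thebibliography}

\end{document}
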